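\documentclass[11pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GE}{GE}
\DeclareMathOperator{\EE}{E}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\nrd}{nrd}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Euclid's algorithm on affine curves]{Euclid's Algorithm and Elementary Matrices on Affine Curves}
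\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all Euclidean domains that are finitely generated over an infinite field. Apart from fields, they are the rings of affine open subsets of a projective line whose points at infinity have coprime degrees. The main step is that, over a field not algebraic over a finite field, $\SL_2$ of the ring of a smooth affine curve of positive genus is never generated by elementary matrices. This is obtained by specializing the constants so that the class group becomes nontrivial. The conjecture of Cossu, Zanardo and Zannier on non-Euclidean principal ideal domains follows for all smooth curves over infinite fields other than conics without rational points. For these conics we disprove it, over the real numbers and over every number field.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

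An integral domain $A$ is \emph{Euclidean} if there is a map $\varphi$ from $A\setminus\{0\}$ to a well-ordered set such that, for $a,b\in A$ with $b\neq0$, one can write $a=qb+r$ with $r=0$ or $\varphi(r)<\varphi(b)$. Such a ring is a principal ideal domain (PID). It is also a \emph{$\GE_2$-ring} in the sense of Cohn \cite{Cohn}: the group $\SL_2(A)$ equals its subgroup $\EE_2(A)$ generated by the elementary matrices.

The problem of finding the Euclidean rings among the rings of affine curves goes back to Armitage \cite{Armitage} and Samuel \cite{Samuel}. Over a finite field, the genus does not matter once there are two points at infinity: the ring is then a $\GE_2$-ring \cite{Vaserstein,Liehl}, and it is Euclidean if it is a PID \cite{Queen,Lenstra}. Over an infinite field, the expected answer is different:
\smallskip

\noindent
(*) \emph{the ring of an affine curve of positive genus is not Euclidean.}
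\smallskip

\noindent
An argument of Motzkin and Samuel, recalled in Lemma \ref{lem:points}, proves this for curves with finitely many rational points. The furthest result we know of is Brown's classification \cite{Brown}, which sets aside a class of ``exceptional'' curves.

We prove (*) with no exception. For smooth curves the obstruction is already visible in $\SL_2$, and so does not depend on the function $\varphi$.

\subsection{Main results}\label{ssec:main}
Let $A$ be a Dedekind domain, finitely generated over a field $k$, and not itself a field. After replacing $k$ by a finite extension, we may and always do assume that $k$ is algebraically closed in the fraction field $F$ of $A$. Let $C$ be the regular projective curve with function field $F$ and let $g$ be its genus. There is a nonempty finite set $S$ of closed points of $C$ such that $A$ is the ring $\Oo_S$ of functions regular outside $S$. Set
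\[
\delta=\gcd\{\deg(s)\mid s\in S\}.
\]

\begin{theorem}\label{thm:euclid}
Assume that $k$ is infinite. The ring $\Oo_S$ is Euclidean if and only if $g=0$ and $\delta=1$. In this case $C\simeq\Pp^1_k$.
\end{theorem}

The field $k$ may be imperfect and $C$ need not be smooth. Since a Euclidean domain is a PID, this classifies the Euclidean domains of finite type over infinite fields.

For elements $a,b,c$ of a commutative ring, consider the Cohn matrix
\[
M(a,b,c)=\begin{pmatrix}1+cab&-ca^2\\ cb^2&1-cab\end{pmatrix},
\]
which has determinant $1$. The main ingredient of Theorem \ref{thm:euclid} is the following.

\begin{theorem}\label{thm:GE}
Assume that $k$ is not algebraic over a finite field and that $C$ is smooth of genus $g\geq1$. Then, whatever $S$ is, $\Oo_S$ is not a $\GE_2$-ring. More precisely, there exist $a,b\in\Oo_S$ and $c\in k$ such that $M(a,b,c)\notin\EE_2(\Oo_S\otimes_k\Omega)$ for every field extension $\Omega/k$.
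\end{theorem}

The results of \cite{CZZ} and \cite{CZ} in this direction concern curves with a single closed point at infinity. There all units are constant, and Cohn's degree arguments apply. These arguments are not available for general $S$.

\subsection{Example}\label{ssec:example}
The group of rational points of the elliptic curve $y^2+y=x^3-x$ over $\Qq$ is infinite cyclic, generated by $(0,0)$ \cite[curve 37A]{Cremona}. Hence
\[
A=\Qq[x,x^{-1},y]/(y^2+y-x^3+x)
\]
is a PID, with nonconstant units and infinitely many rational points. We check in \S\ref{ssec:check} that the matrix
\begin{equation}\label{eq:example}
\begin{pmatrix}x+2&(2y+1)/23\\ 2y+1&(4x^2-8x+12)/23\end{pmatrix}\in\SL_2(A)
\end{equation}
is not in $\EE_2(A)$. Thus no chain of divisions starting from the coprime elements $x+2$ and $2y+1$ terminates, however the quotients are chosen.

\subsection{Non-Euclidean principal ideal domains}
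Cossu, Zanardo and Zannier \cite{CZZ} conjectured that over a non-Euclidean PID, some $\SL_n$ is not generated by elementary matrices. They proved this for certain rings of curves. Over a PID, it amounts to the failure of the $\GE_2$ property. Some restriction on the rings is called for, in view of the subrings of $\Qq[x]$ constructed by Glivick\'y and \v{S}aroch \cite{GS}, which are not algebras over a field. For rings of smooth curves, only one case can escape.

\begin{corollary}\label{cor:CZZ}
Assume that $k$ is infinite and $C$ is smooth. If $\Oo_S$ is a non-Euclidean PID and a $\GE_2$-ring, then $C$ is a conic with $C(k)=\emptyset$, and $|S|\geq2$.
\end{corollary}

\subsection{Special fields}
This remaining case does occur.

\begin{theorem}\label{thm:number}
Assume that $k$ is a number field. The following are equivalent.

\noindent
{\rm(i)} $\Oo_S$ is a $\GE_2$-ring for some $S$.

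\noindent
{\rm(ii)} There is a finite set $S_0$ such that $\Oo_S$ is a PID and a $\GE_2$-ring for every finite $S\supset S_0$.

\noindent
{\rm(iii)} $g=0$ and $C(k_v)\neq\emptyset$ for every real place $v$ of $k$.
\end{theorem}

\begin{theorem}\label{thm:real}
Assume that $k=\Rr$. Then $\Oo_S$ is a $\GE_2$-ring if and only if $g=0$ and one of these conditions holds:

\noindent
{\rm(a)} $S$ contains a real point;

\noindent
{\rm(b)} $C(\Rr)=\emptyset$ and $|S|\geq2$.

\noindent
In case {\rm(a)} it is Euclidean. In case {\rm(b)} it is a non-Euclidean PID.
\end{theorem}

Every number field has a conic without rational points that satisfies (iii): take the conic of a quaternion algebra ramified at exactly two finite places. By Theorem \ref{thm:euclid}, none of its rings $\Oo_S$ is Euclidean. So the conjecture of \cite{CZZ} fails for rings of curves over every number field, and over $\Rr$. For instance, the ring
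\[
\Rr[x,y,y^{-1}]/(x^2+y^2+1),
\]
and the ring $\Qq[x,y]/(x^2+y^2-3)$ with one suitable element inverted, are non-Euclidean PIDs over which every $\SL_n$ is generated by elementary matrices.

\subsection{Specializing over rings}\label{ssec:method}
The proof of Theorem \ref{thm:GE} has two parts.

(a) A non-principal ideal in a reduction of $\Oo_S$ yields a non-elementary matrix (\S\ref{sec:strategy}). For a discrete valuation this is a theorem of Abramenko \cite{Ab08}, \cite[Theorem 3.9]{Ab26}, which extends work of Bachmuth--Mochizuki \cite{BM} and Chu \cite{Chu}. Ionin--Semidetnov \cite{IS} and Abramenko \cite{Ab26} applied it to valuations of the ground field, for Laurent polynomials in two variables. We need arbitrary valuations, and give a direct proof which does not use trees. It can be read on the graph of unimodular rows studied in \cite{Hutchinson}.

(b) In positive genus, some reduction has a nontrivial class group, even if $\Oo_S$ is a PID (\S\ref{sec:specialization}). We spread the curve over a finitely generated ring and specialize so that the differences of the points at infinity become divisible by a prime $\ell$ in the Jacobian. This is the familiar obstruction from the theory of primitive points \cite{LT}.

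\medskip
\noindent
{\bf Final note.} Two questions are left open. For curves as in Theorem \ref{thm:number}(iii), we do not determine all the sets $S$ giving a $\GE_2$-ring. Nor do we decide the $\GE_2$ property for non-smooth regular curves of geometric genus $0$.

\medskip
Section \ref{sec:strategy} contains the reduction argument and \S\ref{sec:specialization} the proof of Theorem \ref{thm:GE}. Conics are studied in \S\ref{sec:quaternion}. The other statements above are deduced in \S\ref{sec:proofs}.

\section{General strategy}\label{sec:strategy}

For a commutative ring $A$, let $\GE_2(A)$ be the subgroup of $\GL_2(A)$ generated by $\EE_2(A)$ and the diagonal matrices. We use the following standard facts. One has $\GE_2(A)\cap\SL_2(A)=\EE_2(A)$, so $A$ is a $\GE_2$-ring if and only if $\GE_2(A)=\GL_2(A)$. An invertible matrix with a unit entry lies in $\GE_2(A)$. If a PID is a $\GE_2$-ring, then elementary operations on two coordinates at a time bring any column to the form $(d,0,\ldots,0)$, and so every $\SL_n$ is generated by elementary matrices. Finally, $\Oo_S$ is a PID if and only if the points of $S$ generate $\Pic(C)$.

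Multiplying a $2\times2$ matrix on the right by an elementary matrix leaves one of its columns unchanged. This gives the following principle.
\smallskip

\noindent
(**) \emph{Consider a property of columns which holds for $(1,0)$ and which, for each matrix in $\SL_2(A)$, holds for both columns or for neither. Then it holds for the columns of all matrices in $\EE_2(A)$.}
\smallskip

We apply it as follows. Let $\mathfrak o$ be a valuation ring, of any rank, with fraction field $\Omega$, maximal ideal $\mathfrak n$ and residue field $\kappa$. Let $\mathcal B$ be a commutative $\mathfrak o$-algebra, free as an $\mathfrak o$-module, such that $\overline B=\mathcal B/\mathfrak n\mathcal B$ is an integral domain. Set $B=\mathcal B\otimes_{\mathfrak o}\Omega$.

Let $\xx\in B^2$ be a nonzero column. Expand its entries in a basis of $\mathcal B$ and divide by a coefficient of smallest valuation. This shows that there is $\lambda\in\Omega^\times$ such that $\lambda\xx$ lies in $\mathcal B^2$ and has a nonzero image in $\overline B^2$. Such a $\lambda$ is unique up to $\mathfrak o^\times$. Denote by $I(\xx)$ the ideal of $\overline B$ generated by the two entries of this image.

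\begin{lemma}\label{lem:reduction}
{\rm(a)} If $\xx$ is a column of a matrix in $\EE_2(B)$, then $I(\xx)$ is principal.

\noindent
{\rm(b)} Let $a,b\in\mathcal B$ be such that the ideal $(\bar a,\bar b)$ of $\overline B$ is not principal. Then $M(a,b,1/\pi)\notin\EE_2(B)$ for every nonzero $\pi\in\mathfrak n$.
\end{lemma}

\begin{proof}
(a) Let $\xx,\yy$ be the columns of a matrix in $\SL_2(B)$. Choose $\lambda,\mu\in\Omega^\times$ for $\xx,\yy$ as above, and let $\bar\xx,\bar\yy$ be the images of $\lambda\xx,\mu\yy$. We have
\[
\lambda\mu=\det(\lambda\xx,\mu\yy)\in\mathcal B.
\]
This forces $\lambda\mu\in\mathfrak o$. Otherwise $(\lambda\mu)^{-1}$ would be an element of $\mathfrak n$ invertible in $\mathcal B$, whereas $\overline B\neq0$.

If $\lambda\mu\in\mathfrak o^\times$, then $\det(\bar\xx,\bar\yy)$ is a unit and $I(\xx)=I(\yy)=\overline B$. If $\lambda\mu\in\mathfrak n$, then $\det(\bar\xx,\bar\yy)=0$. So $\bar\yy=h\bar\xx$ for some nonzero $h$ in the fraction field of $\overline B$, and $I(\yy)=hI(\xx)$. In both cases, $I(\xx)$ is principal if and only if $I(\yy)$ is. Now use (**).

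(b) Note that $\bar b\neq0$. If $\xx$ is the first column of $M(a,b,1/\pi)$, then $\pi\xx=(\pi+ab,b^2)$. Hence $I(\xx)=\bar b\cdot(\bar a,\bar b)$, which is not principal.
\end{proof}

The same principle recovers the following known case (cf.\ \cite[Proposition 7.3]{Cohn} and \cite{CZZ,CZ}).

\begin{lemma}\label{lem:onepoint}
If $S=\{s\}$ with $\deg(s)>1$, then $\Oo_S$ is not a $\GE_2$-ring.
\end{lemma}

\begin{proof}
Let $v$ be the valuation at $s$. A nonzero element of $\Oo_S$ has valuation $\leq0$, with equality only for constants. For a nonzero column $\xx$, let $v(\xx)$ be the minimum of the valuations of its entries and $\xx(s)\in\Pp^1(k(s))$ the value of their ratio at $s$.

Let $\xx,\yy$ be the columns of a matrix in $\SL_2(\Oo_S)$. If $\xx(s)\neq\yy(s)$, then $v(\xx)+v(\yy)=v(\det(\xx,\yy))=0$, and both columns are constant. So (**) applies to the property ``$\xx(s)\in\Pp^1(k)$''. Choose $a,b\in\Oo_S$ with $(a/b)(s)\in k(s)\setminus k$. Then $v(a)=v(b)<0$. The first column of $M(a,b,1)$ has ratio $a/b+1/b^2$, and so does not have this property.
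\end{proof}

\section{The specialization part}\label{sec:specialization}

In \S\S\ref{ssec:degreeone}--\ref{ssec:proofGE}, the field $k$ is not algebraic over a finite field. It therefore contains a subring $R_0$ equal to $\Zz$, or to $\Ff_p[u]$ with $u$ transcendental over $\Ff_p$.

\subsection{Specializations of degree one}\label{ssec:degreeone}
The following lemma is well known.

\begin{lemma}\label{lem:degreeone}
Let $R'$ be a finitely generated integral domain containing $R_0$. There are a finite field $\Ff$ and a homomorphism $R'\to\Ff$ whose restriction to $R_0$ is surjective.
\end{lemma}

\begin{proof}
Let $K_0$ be the fraction field of $R_0$. The Nullstellensatz, applied to $R'\otimes_{R_0}K_0$, gives an $R_0$-homomorphism from $R'$ to a finite extension $L$ of $K_0$. Its image is integral at all but finitely many places of $L$. Infinitely many places of $L$ have residue degree $1$ over $K_0$. Indeed, this holds for the maximal separable subextension by the Chebotarev theorem, and a purely inseparable extension does not change finite residue fields. Reduce at such a place, lying over a prime of $R_0$, at which the image is integral.
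\end{proof}

\subsection{Nontrivial class groups}\label{ssec:classgroups}
Assume that $C$ is smooth of genus $g\geq1$. Fix a prime number $\ell$ invertible in $k$.

By spreading out \cite[\S8]{EGA}, there are a finitely generated subring $R\subset k$ containing $R_0[1/\ell]$, a smooth projective curve $\mathcal C$ over $R$ with geometrically connected fibers, and an affine open subscheme $\mathcal U=\Spec(\mathcal A)$ of $\mathcal C$ such that
\[
\mathcal C_k=C,\qquad\mathcal A\otimes_Rk=\Oo_S.
\]
By generic freeness \cite[6.9.2]{EGA}, we may assume that $\mathcal A$ is a free $R$-module.

\begin{proposition}\label{prop:class}
There are a nonzero maximal ideal $\mathfrak m$ of $R$ and elements $a,b\in\mathcal A$ with the following property. For every integer $q\geq1$ prime to $\ell$ and every field extension $\kappa$ of $R/\mathfrak m$, the ideal of $\mathcal A\otimes_R\kappa$ generated by $a^q$ and $b^q$ is not principal.
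\end{proposition}

\begin{proof}
Let $J$ be the Jacobian of $\mathcal C$, an abelian scheme over $R$. Let $s_1,\ldots,s_n$ be the points of $C(\bar k)$ lying over $S$. The group $J(\bar k)$ is divisible and, since $g\geq1$, it has an element $t$ of order $\ell$. Choose $y_1,\ldots,y_n\in J(\bar k)$ with
\begin{equation}\label{eq:divisible}
\ell y_i=[s_i-s_1],\qquad i=1,\ldots,n.
\end{equation}
There is a finitely generated ring $R'$, with $R\subset R'\subset\bar k$, such that the points $s_i,y_i,t$ extend to $R'$-points and $\mathcal U_{R'}$ is the complement in $\mathcal C_{R'}$ of the sections $s_i$. The relations \eqref{eq:divisible} and $\ell t=0$ hold over $R'$.

Let $R'\to\Ff$ be given by Lemma \ref{lem:degreeone}, and denote specialization by a bar. The map $R\to\Ff$ is surjective. Its kernel $\mathfrak m$ is a maximal ideal, and is nonzero because $R$ is infinite.

Let $\Gamma\subset J(\Ff)$ be the subgroup generated by the classes $[\bar s_i-\bar s_1]$. For every field extension $\kappa/\Ff$, the ring $\mathcal A\otimes_R\kappa$ is the Dedekind domain of functions on $\mathcal C_\kappa$ regular outside $\bar s_1,\ldots,\bar s_n$. As these points are rational, we have $\Pic(\mathcal C_\kappa)=\Zz[\bar s_1]\oplus J(\kappa)$, whence
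\begin{equation}\label{eq:pic}
\Pic(\mathcal A\otimes_R\kappa)=J(\kappa)/\Gamma,
\end{equation}
compatibly with extensions of $\kappa$.

The group scheme $J[\ell]$ is finite \'etale and $\Spec(R')$ is connected. So $\bar t\neq0$, and $\ell$ divides the order of the finite group $J(\Ff)$. We can therefore pick
\[
z\in J(\Ff)\setminus\ell J(\Ff).
\]
By \eqref{eq:divisible}, $\Gamma\subset\ell J(\Ff)$. Hence $qz\notin\Gamma$ for every $q$ prime to $\ell$.

Represent the class of $z$ by a nonzero ideal $I$ of $\mathcal A/\mathfrak m\mathcal A$. This ring being a Dedekind domain, we can write $I=(\bar a,\bar b)$ with $a,b\in\mathcal A$, and then $I^q=(\bar a^q,\bar b^q)$. By \eqref{eq:pic}, the extension of $I^q$ to $\mathcal A\otimes_R\kappa$ has class $qz$ modulo $\Gamma$, which is nonzero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:GE}}\label{ssec:proofGE}
The theorem is the case $q=1$ of the next statement. The other values of $q$ will be used for non-smooth curves.

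\begin{proposition}\label{prop:twists}
Under the assumptions of Theorem \ref{thm:GE}, let $\ell$ be a prime number invertible in $k$. There exist $a,b\in\Oo_S$ and $c\in k$ such that
\[
M(a^q,b^q,c^q)\notin\EE_2(\Oo_S\otimes_k\Omega)
\]
for every $q\geq1$ prime to $\ell$ and every field extension $\Omega/k$.
\end{proposition}

\begin{proof}
Take $\mathfrak m,a,b$ as in Proposition \ref{prop:class}, choose a nonzero $\pi\in\mathfrak m$ and set $c=1/\pi$. Given $\Omega$, let $\mathfrak o$ be a valuation ring of $\Omega$ dominating the local ring $R_{\mathfrak m}$. Its residue field $\kappa$ is an extension of $R/\mathfrak m$, and $\pi^q$ lies in its maximal ideal. The $\mathfrak o$-algebra $\mathcal B=\mathcal A\otimes_R\mathfrak o$ is a free module and, with the notation of \S\ref{sec:strategy},
\[
B=\Oo_S\otimes_k\Omega,\qquad\overline B=\mathcal A\otimes_R\kappa.
\]
Apply Lemma \ref{lem:reduction}(b) to $a^q$, $b^q$ and $\pi^q$.
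\end{proof}

\subsection{Verification of the example}\label{ssec:check}
On the curve $E$ of \S\ref{ssec:example}, we have
\[
(x+2)(4x^2-8x+12)-(2y+1)^2=23,
\]
so the matrix \eqref{eq:example} has determinant $1$. The points at infinity are the origin and $\pm P$, where $P=(0,0)$. One computes $5P=(1/4,-5/8)$ and $-6P=(6,-15)$. These two points agree modulo $23$, a prime of good reduction. So $\bar P$ has order $11$ in $E(\Ff_{23})$.

Take $\mathfrak o=\Zz_{(23)}$ and $\mathcal B=\mathfrak o[x,x^{-1},y]/(y^2+y-x^3+x)$. Then $\Pic(\overline B)=E(\Ff_{23})/\langle\bar P\rangle$. For the first column $\xx$ of \eqref{eq:example}, $I(\xx)$ is the ideal of the point $(-2,11)$. This point has order $2$, so it is not in $\langle\bar P\rangle$. By Lemma \ref{lem:reduction}(a), the matrix is not in $\EE_2(A)$.

\section{The quaternion side}\label{sec:quaternion}

In this section $k$ has characteristic $0$ and $C$ is a smooth plane conic with $C(k)=\emptyset$. We give a sufficient condition for $\Oo_S$ to be a $\GE_2$-ring, in terms of the quaternion algebra of $C$.

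\subsection{Quaternions as matrices}\label{ssec:setup}
A line meets $C$ in a closed point of degree $2$, and all points of degree $2$ arise in this way. Fix such a point $s_0$, send its line to infinity and complete the squares. This gives
\[
A_0:=\Oo_{\{s_0\}}=k[x,y]/(x^2-\alpha y^2-\beta),
\]
where $K=k(\sqrt\alpha)$ is a quadratic extension of $k$ and $\beta\in k^\times$ is not a norm from $K$.

Identify $A_0^2$ with $W=A_0\otimes_kK$ by $(P,Q)\mapsto P+Q\sqrt\alpha$. In \S\S\ref{ssec:setup}--\ref{ssec:generators}, a bar denotes the conjugation of $W$ over $A_0$. Set $z=x+y\sqrt\alpha$. Then
\[
W=K[z,z^{-1}],\qquad\bar z=\beta z^{-1}.
\]
The map $j\colon f\mapsto z\bar f$ is an $A_0$-linear endomorphism of $W$. It satisfies $j^2=\beta$ and $j\lambda=\bar\lambda j$ for $\lambda\in K$. Therefore
\[
D=K\oplus Kj\subset\mathrm M_2(A_0)
\]
is the quaternion algebra $(\alpha,\beta)$ of the conic $C$. It is a division algebra, so $D^\times=D\setminus\{0\}$ is a subgroup of $\GL_2(A_0)$.

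Write $\gamma\in D$ as $(\lambda_0+\lambda_1\sqrt\alpha)+(\mu_0+\mu_1\sqrt\alpha)j$ with $\lambda_i,\mu_i\in k$. Its lower left entry, which is the coordinate of $\gamma(1)$ on $\sqrt\alpha$, is
\[
e(\gamma)=\lambda_1+\mu_1x+\mu_0y.
\]
So $e$ induces an isomorphism from the vector space $D/k$ onto $k\oplus kx\oplus ky$. The quadratic subfields of $D$ are the subspaces $k+k\gamma$ with $\gamma\notin k$, and for such $\gamma$ the divisor of $e(\gamma)$ is $s-s_0$ with $s$ a closed point of degree $2$. We obtain a bijection $s\mapsto K_s$ from the closed points of degree $2$ onto the quadratic subfields of $D$, such that
\begin{equation}\label{eq:entry}
\operatorname{div}(e(\gamma))=s-s_0\qquad\text{for all }\gamma\in K_s\setminus k.
\end{equation}

\subsection{Generators of $\GL_2$}\label{ssec:generators}
For $S=\{s_0\}$, the following statement is also part of Serre's description of $\GL_2$ of a curve with one point removed \cite[Ch.~II, \S2]{Serre}. We give a direct proof.

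\begin{proposition}\label{prop:generators}
If $s_0\in S$, then $\Oo_S$ is a PID and $\GL_2(\Oo_S)$ is generated by $\GE_2(\Oo_S)$ and $D^\times$.
\end{proposition}

\begin{proof}
For a nonzero $f=\sum c_mz^m\in W$, let $\deg(f)$ be the largest $|m|$ with $c_m\neq0$, and set $\deg(0)=-\infty$. Conjugation preserves the degree, so $\deg(P+Q\sqrt\alpha)=\max(\deg(P),\deg(Q))$ for $P,Q\in A_0$. The elements of $A_0$ are characterized by the relations $c_{-m}=\beta^m\bar c_m$. Thus an element of $A_0$ of degree $n\geq0$ has a nonzero coefficient of $z^n$. If $n\geq1$, this leading coefficient can be any element of $K^\times$.

Let $G\subset\GL_2(A_0)$ be generated by $\GE_2(A_0)$ and $D^\times$. Note that $G$ contains $\GL_2(k)$. We claim that every $G$-orbit in $A_0^2\setminus\{0\}$ contains a column of the form $(P,0)$. Choose $f=P+Q\sqrt\alpha$ of minimal degree $n$ in the orbit. If $n=0$, it suffices to use $\GL_2(k)$. Assume $n\geq1$ and let $p_n,q_n\in K$ be the coefficients of $z^n$ in $P,Q$. They are not both zero.

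\smallskip
\emph{1st case: $p_n,q_n$ are linearly dependent over $k$.} Using $\GL_2(k)$, we may assume that $q_n=0$, so that $\deg(Q)<n=\deg(P)$. If $Q\neq0$, there is $h\in A_0$ of degree $n-\deg(Q)\geq1$ such that $hQ$ and $P$ have the same leading coefficient. Then $(P-hQ,Q)$ has degree $<n$, against minimality. Hence $Q=0$.

\smallskip
\emph{2nd case: $p_n,q_n$ form a basis of $K$ over $k$.} Using $\GL_2(k)$, we may assume that $(p_n,q_n)=(\sqrt\alpha,1)$. The coefficient of $z^n$ in $f$ is then $2\sqrt\alpha\neq0$, and that of $z^{-n}$ is $\beta^n(\bar p_n+\bar q_n\sqrt\alpha)=0$. So all exponents in $f$ lie in $[1-n,n]$. The same holds for $j(f)$, because
\[
j(cz^m)=\bar c\,\beta^mz^{1-m}\qquad(c\in K).
\]
Choose $\lambda\in K$ such that $(j-\lambda)(f)$ has no term in $z^n$. This element has degree $<n$, and it lies in the orbit of $f$ since $j-\lambda\in D^\times$. So this case does not occur, and the claim is proved.

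\smallskip
The ideal generated by the entries of a column is invariant under $\GL_2(A_0)$. Hence every ideal of $A_0$ with two generators is principal. So $A_0$ is a PID, and so is its localization $\Oo_S$.

Let $M\in\GL_2(\Oo_S)$. A nonzero multiple of its first column lies in $A_0^2$. By the claim, $\gamma M$ is upper triangular for some $\gamma\in G$. Thus $\gamma M\in\GE_2(\Oo_S)$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Assume that $s_0\in S$ and that $D^\times$ is generated by the groups $K_s^\times$, where $s$ ranges over the points of degree $2$ in $S$. Then $\Oo_S$ is a PID and a $\GE_2$-ring.
\end{corollary}

\begin{proof}
Let $s\in S$ be of degree $2$ and $\gamma\in K_s^\times$. Either $\gamma$ is a scalar matrix or, by \eqref{eq:entry}, one of its entries is a unit of $\Oo_S$. In both cases $\gamma\in\GE_2(\Oo_S)$. Hence $D^\times\subset\GE_2(\Oo_S)$, and Proposition \ref{prop:generators} concludes.
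\end{proof}

\subsection{Quaternion algebras over number fields}

\begin{proposition}\label{prop:subfields}
Let $D$ be a quaternion division algebra over a number field $k$, split at every real place. Then $D^\times$ is generated by the multiplicative groups of finitely many quadratic subfields of $D$.
\end{proposition}

\begin{proof}
The set of places at which $D$ ramifies is finite and nonempty. Each such place $v$ is non-archimedean, so $k_v^\times/k_v^{\times2}$ has order at least $4$. By weak approximation, there are $\alpha_1,\alpha_2\in k^\times$ such that none of $\alpha_1$, $\alpha_2$ and $\alpha_3=\alpha_1\alpha_2$ is a square at any of these places. A quadratic extension in which no ramified place of $D$ splits embeds in $D$ \cite[Ch.~III, \S3]{Vigneras}. So we may regard the three fields $K_i=k(\sqrt{\alpha_i})$ as subfields of $D$. A prime unramified in the biquadratic extension $k(\sqrt{\alpha_1},\sqrt{\alpha_2})/k$ has a cyclic decomposition group, and so splits in at least one $K_i$.

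Let $\Lambda_0$ be a maximal order of $D$ over the ring of integers $\Oo_k$. For a suitably divisible integer $N\geq1$, the rings $R=\Oo_k[1/N]$ and $\Lambda=\Lambda_0[1/N]$ have these properties:

\noindent
-- every maximal ideal $\mathfrak p$ of $R$ splits in some $K_i$, and $D$ is split at $\mathfrak p$, so that $\Lambda/\mathfrak p\Lambda\simeq\mathrm M_2(R/\mathfrak p)$;

\noindent
-- the integral closure $R_i$ of $R$ in $K_i$ is a PID contained in $\Lambda$, for $i=1,2,3$.

We use two classical theorems. First, the unit group $\Lambda^\times$ is finitely generated \cite[Theorem 5.11]{PR}. Second, as $D$ is split at an archimedean place, strong approximation \cite[Theorem 7.12]{PR} shows that the elements of $\Lambda$ of reduced norm $1$ map onto $\SL_2(R/\mathfrak p)$ for every maximal ideal $\mathfrak p$ of $R$.

Let $H\subset D^\times$ be generated by $\Lambda^\times$ and the three groups $K_i^\times$. Each of the finitely many generators of $\Lambda^\times$ lies in a quadratic subfield, so it suffices to prove that $H=D^\times$. As $k^\times\subset H$, we need only show that every nonzero $\gamma\in\Lambda$ is in $H$. We argue by induction on the number of prime factors, counted with multiplicity, of the ideal $\nrd(\gamma)R$. If there is none, then $\gamma\in\Lambda^\times$.

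Otherwise let $\mathfrak p$ be one of them. Choose $i$ such that $\mathfrak p$ splits in $K_i$, and a generator $\varpi$ of a prime of $R_i$ above $\mathfrak p$. Then $\nrd(\varpi)R=\mathfrak p$, so the image of $\varpi$ in $\mathrm M_2(R/\mathfrak p)$ has rank $1$. The image of $\gamma$ is singular. Since $\SL_2(R/\mathfrak p)$ is transitive on lines, there is $u\in\Lambda^\times$ such that, modulo $\mathfrak p$, the kernel of $\eta=\varpi u$ is contained in that of $\gamma$.

The quaternion conjugate $\eta^*$ reduces to the adjugate matrix of $\eta$, whose image is the kernel of $\eta$. Hence $\gamma\eta^*\in\mathfrak p\Lambda=\nrd(\eta)\Lambda$, that is, $\gamma\eta^{-1}\in\Lambda$. The reduced norm of $\gamma\eta^{-1}$ has fewer prime factors than that of $\gamma$, so $\gamma\eta^{-1}\in H$. As $\eta\in H$, we get $\gamma\in H$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

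\subsection{Three lemmas}
The first two lemmas are classical \cite{Motzkin,Samuel}. We include their proofs.

\begin{lemma}\label{lem:genuszero}
Assume that $g=0$.

\noindent
{\rm(a)} If $\delta=1$, then $C\simeq\Pp^1_k$ and $\Oo_S$ is Euclidean.

\noindent
{\rm(b)} If $C(k)\neq\emptyset$ and $\Oo_S$ is a PID, then $\delta=1$.
\end{lemma}

\begin{proof}
(a) There are divisors of every degree supported on $S$. By Riemann--Roch, a divisor of degree $1$ gives $C\simeq\Pp^1_k$. For a nonzero $b\in\Oo_S$, set $\varphi(b)=\dim_k\Oo_S/b\Oo_S$. This is the degree of the divisor $Z$ of zeros of $b$ outside $S$. Choose a divisor $\Delta$ supported on $S$, of degree $\varphi(b)-1$. The Riemann--Roch space $L(\Delta)$ has dimension $\varphi(b)$, and the map $L(\Delta)\to\Oo_S/b\Oo_S$ has kernel $L(\Delta-Z)=0$. So this map is bijective. Every nonzero $r\in L(\Delta)$ satisfies $\varphi(r)\leq\deg(\Delta)<\varphi(b)$.

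(b) A rational point is linearly equivalent to a divisor supported on $S$.
\end{proof}

\begin{lemma}\label{lem:points}
If $k$ is infinite and $\Oo_S$ is Euclidean, then $C(k)$ is infinite.
\end{lemma}

\begin{proof}
Let $T\supset S$ be a finite set of closed points. Among the nonzero elements of $\Oo_S$ with a zero outside $T$, choose $b$ with $\varphi(b)$ minimal, and let $P\notin T$ be a zero of $b$. Let $a\in\Oo_S$ with $a(P)\neq0$ and perform the division $a=qb+r$. Then $r(P)=a(P)$, so $r\neq0$ and $\varphi(r)<\varphi(b)$. By minimality, $r\in\Oo_T^\times$. Thus $\Oo_T^\times$ maps onto $k(P)^\times$.

Since $\Oo_T^\times/k^\times$ is finitely generated, so is $k(P)^\times/k^\times$. By a theorem of Brandis \cite{Brandis}, if $L$ is a proper extension of an infinite field $k$, the group $L^\times/k^\times$ is not finitely generated. Hence $P$ is a rational point outside $T$.
\end{proof}

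\begin{lemma}\label{lem:locallyfinite}
If $k$ is an infinite algebraic extension of a finite field and $\Oo_S$ is a PID, then $g=0$.
\end{lemma}

\begin{proof}
The field $k$ is perfect, so $C$ is smooth, and it is defined over a finite subfield of $k$. The group $\Pic^0(C)$ is the union of the finite groups $J(\Ff_q)$, where $J$ is the Jacobian and $\Ff_q$ ranges over the finite subfields of $k$ containing this field of definition. It is therefore torsion. It is also finitely generated, since $S$ generates $\Pic(C)$, so it is finite. The Weil bound $|J(\Ff_q)|\geq(\sqrt q-1)^{2g}$ then forces $g=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:euclid}}
The condition is sufficient by Lemma \ref{lem:genuszero}(a). Conversely, assume that $\Oo_S$ is Euclidean. It is a PID and a $\GE_2$-ring, and $C(k)$ is infinite by Lemma \ref{lem:points}. In view of Lemma \ref{lem:genuszero}(b), it remains to show that $g=0$. By Lemma \ref{lem:locallyfinite}, we may assume that $k$ is not algebraic over a finite field. In characteristic $0$, the curve $C$ is smooth and Theorem \ref{thm:GE} concludes. Assume now that $k$ has characteristic $p>0$.

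Over the perfect closure $k'$ of $k$, the function field $Fk'$ has a smooth projective model. This model descends to a smooth model of $Fk^{1/q}$ over $k^{1/q}$, for some power $q$ of $p$. Applying $x\mapsto x^q$, we see that $F_1=kF^q$ is the function field of a smooth projective curve $C_1$ over $k$. The extension $F/F_1$ is finite and purely inseparable, so the corresponding morphism $\rho\colon C\to C_1$ is bijective. The ring $A_1=\Oo_S\cap F_1$ is the ring of functions on $C_1$ regular outside $\rho(S)$, and $x\mapsto x^q$ is a ring homomorphism from $\Oo_S$ to $A_1$.

Suppose that $C_1$ has positive genus. Proposition \ref{prop:twists}, applied to $C_1$ and a prime $\ell\neq p$, provides $a,b\in A_1$ and $c\in k$ with $M(a^q,b^q,c^q)\notin\EE_2(A_1)$. But $M(a,b,c)\in\SL_2(\Oo_S)=\EE_2(\Oo_S)$. Raising all entries to the $q$-th power gives $M(a^q,b^q,c^q)\in\EE_2(A_1)$, a contradiction.

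So $C_1$ has genus $0$, and $\Pic^0(C_1)=0$. For every divisor $\Delta$ on $C$ we have $\rho^*\rho_*\Delta=[F:F_1]\,\Delta$. Hence $\Pic^0(C)$ is torsion. As it is finitely generated, it is finite. Since $C(k)$ is infinite, two distinct rational points are linearly equivalent. This gives a function of degree $1$ on $C$, and so $g=0$. \qed

\subsection{Proof of Corollary \ref{cor:CZZ}}
We have $g=0$, by Lemma \ref{lem:locallyfinite} if $k$ is algebraic over a finite field and by Theorem \ref{thm:GE} otherwise. Thus $C$ is a conic. As $\Oo_S$ is a non-Euclidean PID, Lemma \ref{lem:genuszero} gives $C(k)=\emptyset$. Lemma \ref{lem:onepoint} then gives $|S|\geq2$. \qed

\subsection{Proof of Theorem \ref{thm:number}}
The implication (ii) $\Rightarrow$ (i) is clear.

(i) $\Rightarrow$ (iii). By Theorem \ref{thm:GE}, $g=0$. Suppose that $C(k_v)=\emptyset$ for a real place $v$. A complex conjugation $\sigma$ at $v$ acts without fixed points on $S(\bar k)$. Spread $C$ out to a smooth conic $\mathcal C$ over $R=\Oo_k[1/N]$, with $N$ chosen so that the closure $\mathcal S$ of $S$ is finite \'etale over $R$ and $\mathcal C\setminus\mathcal S=\Spec(\mathcal A)$ with $\mathcal A$ free over $R$.

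By the Chebotarev theorem, there is a maximal ideal $\mathfrak p$ of $R$ whose Frobenius acts on $S(\bar k)$ as a conjugate of $\sigma$. All closed points of the fiber of $\mathcal S$ at $\mathfrak p$ then have degree $2$. The fiber of $\mathcal C$ is a conic over a finite field, so it has a point of degree $1$. By parity of degrees, the ideal of this point in $\mathcal A/\mathfrak p\mathcal A$ is not principal. It has two generators, and Lemma \ref{lem:reduction}(b), with $\mathfrak o=R_{\mathfrak p}$, contradicts (i).

(iii) $\Rightarrow$ (ii). If $C$ has a rational point, let $S_0$ consist of this point and use Lemma \ref{lem:genuszero}(a). Otherwise we are in the situation of \S\ref{sec:quaternion}. The algebra $D$ is split at a place $v$ exactly when $C(k_v)\neq\emptyset$, so Proposition \ref{prop:subfields} applies. It provides closed points $s_1,\ldots,s_r$ of degree $2$ such that the groups $K_{s_i}^\times$ generate $D^\times$. By Corollary \ref{cor:criterion}, one can take $S_0=\{s_0,s_1,\ldots,s_r\}$. \qed

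\subsection{Proof of Theorem \ref{thm:real}}
By Theorem \ref{thm:GE}, we may assume that $g=0$.

\smallskip
\emph{1st case: $C=\Pp^1_\Rr$.} If $S$ contains a real point, then $\Oo_S$ is Euclidean by Lemma \ref{lem:genuszero}(a). If not, the classical winding number argument applies. Choose a coordinate $t$ such that the point $t^2+1=0$ is in $S$. The matrix
\[
\frac1{1+t^2}\begin{pmatrix}1-t^2&-2t\\ 2t&1-t^2\end{pmatrix}\in\SL_2(\Oo_S)
\]
defines a homeomorphism from the circle $C(\Rr)$ onto $\mathrm{SO}_2(\Rr)$. This loop is not null-homotopic in $\SL_2(\Rr)$. The loop defined by a product of elementary matrices is null-homotopic, as one sees by scaling their off-diagonal entries to $0$. So $\Oo_S$ is not a $\GE_2$-ring.

\smallskip
\emph{2nd case: $C(\Rr)=\emptyset$.} All closed points have degree $2$. If $|S|=1$, then $\Oo_S$ is not a $\GE_2$-ring by Lemma \ref{lem:onepoint}. Assume that $S$ contains two distinct points $s_0,s_1$, and use the notation of \S\ref{sec:quaternion}. The algebra $D$ is that of Hamilton's quaternions and $D^\times/\Rr^\times\simeq\mathrm{SO}_3(\Rr)$. The images of $K_{s_0}^\times$ and $K_{s_1}^\times$ are the groups of rotations about two distinct axes. Their Lie algebras generate $\mathfrak{so}_3$, so these two groups generate the connected group $\mathrm{SO}_3(\Rr)$. By Corollary \ref{cor:criterion}, $\Oo_S$ is a PID and a $\GE_2$-ring. Since $\delta=2$, Theorem \ref{thm:euclid} shows that it is not Euclidean. \qed

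\end{document}
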